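\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{ex}[teor]{Example}

\newcommand{\Star}{\mathrm{Star}}
\newcommand{\SStar}{\mathrm{SStar}}
\newcommand{\Sub}{\mathbf{F}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Db}{\overline{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}

\title[Finitely many star or semistar operations]{Integral domains with finitely many star or semistar operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

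\begin{document}

\begin{abstract}
We characterize all integral domains with finitely many semistar operations. They are the domains with finite spectrum whose integral closure is a Pr\"ufer domain of finite colength, and which satisfy the Drozd--Roiter conditions at each maximal ideal with infinite residue field. With a weaker requirement on the spectrum, the same conditions decide whether there are finitely many star operations, up to a Jaffard decomposition and apart from local factors of Gorenstein type. No chain condition is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The domains with only one star operation were described by Bass \cite{bass} in the Noetherian case and by Heinzer \cite{heinzer} in the integrally closed case. Houston, Mimouni and Park asked more generally which domains have finitely many. Answers were found for integrally closed domains \cite{hmp-closed}, for local Noetherian domains with infinite residue field \cite{hmp-noeth,hp} and for pseudo-valuation domains \cite{park}.

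The same question arises for the semistar operations of Okabe and Matsuda \cite{om}. Matsuda studied it in a long series of notes, treating for example almost pseudo-valuation domains \cite{matsuda11} and the analogous problem for monoids \cite{matsuda14}. For integrally closed domains, finiteness forces the domain to be semilocal and Pr\"ufer. Here the set of semistar operations was described by Elliott \cite{elliott} in the Dedekind case and by Spirito \cite{spirito} in general.

In this paper we treat both questions for an arbitrary integral domain $D$, with integral closure $\Db$. We call $D$ \emph{mild} if $\Db$ is a semilocal Pr\"ufer domain, $\Db/D$ has finite length, and the two numerical conditions of Drozd and Roiter \cite{dr} hold at each maximal ideal with infinite residue field. Theorem \ref{thm:semistar} settles the question for semistar operations: \emph{there are finitely many if and only if $D$ is mild and has finite spectrum}. Equivalently, $D$ has finitely many overrings and $\dim_{D/M}\Db/M\Db\leq 3$ whenever the residue field $D/M$ is infinite.

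Star operations behave differently on Gorenstein rings, since a one-dimensional Gorenstein domain has a single star operation however singular it is. We show that, in a suitable non-Noetherian sense, this is the only exception. Say that a local domain $(R,M)$ has \emph{type one} if $M$ is not principal and $(R:M)/R$ is simple. Theorem \ref{thm:star} reduces the question to the members of a Jaffard family, and answers it for every member that is not local of type one: \emph{such a member has finitely many star operations if and only if it is mild and its integral closure has finitely many primes above each branching prime}. Theorem \ref{thm:typeone} gives the answer in type one when the integral closure is Pr\"ufer of finite colength. We do not classify the remaining local domains of type one.

Sections \ref{sec:gauge}--\ref{sec:dep} prove that mildness is necessary. The main difficulty is to obtain finite length without any chain condition. Section \ref{sec:lift} proves sufficiency by reduction to the Pr\"ufer case of \cite{spirito}. That reduction passes through an Artinian pair, as in integral representation theory \cite{lw} and in Spirito's work on Noetherian domains \cite{mult}.

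\section{Notation and preliminaries}

All domains are assumed not to be fields, and local rings need not be Noetherian. The quotient field is always denoted by $K$, and $(I:J):=\{x\in K\mid xJ\subseteq I\}$. The letter $R$ denotes a local domain, with maximal ideal $M$ and residue field $k$.

\subsection{Star and semistar operations}
Let $\Sub(D)$ be the set of nonzero $D$-submodules of $K$, and $\Fr(D)$ the set of nonzero fractional ideals. A \emph{semistar operation} is a closure operation $\ast$ on $\Sub(D)$ such that $(xI)^\ast=xI^\ast$ for $x\neq0$. A \emph{star operation} is a closure operation on $\Fr(D)$ with the same property and with $D^\ast=D$. Their sets are $\SStar(D)$ and $\Star(D)$. An operation is determined by its closed modules. Nonzero intersections of closed modules are closed; in particular, $(I:J)$ is closed if it is nonzero and $I$ is closed.

An overring $T$ gives the semistar operation $\wedge_T\colon I\mapsto IT$. A module $J\in\Sub(D)$ gives the semistar operation $v(J)\colon I\mapsto(J:(J:I))$, which closes $J$ (see \cite{hhp}). We write $v:=v(D)$. The $v$-closed fractional ideals are \emph{divisorial}, and $D$ is \emph{divisorial} if $|\Star(D)|=1$. We use two families of star operations:
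\begin{align}
I&\longmapsto I^v\cap I^\ast &&(\ast\in\SStar(D)),\label{eq:meet}\\
I&\longmapsto I+A\,(I^v:B) &&(A\subseteq B\text{ in }\Fr(D)).\label{eq:sum}
\end{align}
The first comes from \cite[Proposition 2.7]{hmp-two}. The second is idempotent because its value lies between $I$ and $I^v$.

\begin{lemma}\label{lem:samev}
If $\Star(D)$ is finite, only finitely many fractional overrings have a given $v$-closure.
\end{lemma}
\begin{proof}
Suppose that $T^v=T'^v$ and that $\wedge_T$ and $\wedge_{T'}$ give the same operation \eqref{eq:meet}. Then $T'\subseteq T^v\cap TT'=T$, and by symmetry $T=T'$.
\end{proof}

\subsection{Jaffard families and Pr\"ufer domains}
A \emph{Jaffard family} of $D$ is a set $\Theta$ of flat overrings different from $K$ such that: $I=\bigcap_{T\in\Theta}IT$ for every ideal $I$; $TT'=K$ for distinct $T,T'\in\Theta$; and every nonzero element is a unit in all but finitely many members. In this case \cite[Theorem 5.4]{jaffard}
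\begin{equation}\label{eq:product}
\Star(D)\simeq\prod_{T\in\Theta}\Star(T).
\end{equation}
Two distinct maximal ideals are \emph{dependent} if they contain a common nonzero prime. For $X\subseteq\Max(D)$ we put $D_X:=\bigcap_{M\in X}D_M$, with $D_\emptyset=K$.

A \emph{branching prime} of a Pr\"ufer domain is the largest prime contained in some two dependent maximal ideals; in particular, it is nonzero. We need two facts about a semilocal Pr\"ufer domain $T$ (see \cite{hmp-closed} and \cite[Sections 2, 3 and 6]{spirito}).
\begin{enumerate}[(P1)]
\item If $\Spec(T)$ is finite, then $\SStar(T)$ is finite.
\item If $\Spec(T/P)$ is finite for every branching prime $P$, then $\Star(T)$ is finite.
\end{enumerate}

\subsection{Mild domains}
\begin{defin}
A local domain $R$ is \emph{mild} if $\Rb$ is a Pr\"ufer domain, $\Rb/R$ has finite length and, when $k$ is infinite,
\begin{gather*}
\dim_k\Rb/M\Rb\leq3,\tag{DR1}\\
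\dim_k(R+M\Rb)/(R+M^2\Rb)\leq1.\tag{DR2}
\end{gather*}
A domain is \emph{mild} if it is semilocal and its localizations at maximal ideals are mild.
\end{defin}

Suppose that $\Db$ is semilocal and Pr\"ufer and that $\Db/D$ has finite length, and let $\fc:=(D:\Db)$. Then $\Db/\fc$ has finite length, so it is a product of local Artinian principal ideal rings. For $N\in\Max(\Db)$, every ideal of $\Db_N$ containing $\fc$ is a power of $N\Db_N$; hence it is principal or equal to $N\Db_N$.

\begin{lemma}\label{lem:fip}
Let $A\subseteq B$ have finitely many intermediate rings, with $(A,\mathfrak m)$ local. If $B$ is integral over $A$, or if $A$ is a field, then $B/A$ has finite length.
\end{lemma}
\begin{proof}
A polynomial ring has infinitely many subalgebras, so $B$ is integral in both cases. Every intermediate ring is finitely generated, hence a finite $A$-module. In particular, the modules $\mathfrak m^i(B/A)=(A+\mathfrak m^iB)/A$ are finitely generated. Their chain stabilizes, so it reaches $0$ by Nakayama's lemma.
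\end{proof}

\begin{lemma}\label{lem:t}
Suppose that $k$ is infinite, $\Rb$ is Pr\"ufer and $\Rb/R$ has finite length. Put $R_i:=R+M^i\Rb$.
\begin{enumerate}[(a)]
\item There is a $t\in M$ with $M\Rb=t\Rb+M^2\Rb$, and $R_i/R=t^i(\Rb/R)$ for all $i$.
\item For $i\geq1$, every module between $R_{i+1}$ and $R_i$ is a local ring.
\item If $\dim_kR_i/R_{i+1}\leq1$, the only modules between $R$ and $R_i$ are the $R_j$ with $j\geq i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $M\Rb/M^2\Rb$ is the product of its finitely many localizations, and each of them is cyclic. As $k$ is infinite, $M$ is not a finite union of proper submodules; this gives $t$. Since $M$ acts nilpotently on $\Rb/R$, we get $M(\Rb/R)=t(\Rb/R)$, and (a) follows. Part (b) is immediate. In (c), multiplication by $t$ shows that $\dim_kR_j/R_{j+1}\leq1$ for all $j\geq i$, and Nakayama's lemma applies.
\end{proof}

\section{Finite gauges}\label{sec:gauge}

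The next notion lets us treat star and semistar operations together, and it is also well suited to localization.

\begin{defin}
A \emph{gauge} on $R$ is an extensive, order-preserving map $\tau\colon\Fr(R)\to\Sub(R)$ such that $(xI)^\tau=xI^\tau$ for $x\neq0$. For $\ast_1,\ast_2\in\SStar(R)$, write $\ast_1\sim\ast_2$ if
\[
I^\tau\cap I^{\ast_1}=I^\tau\cap I^{\ast_2}\quad\text{for every }I\in\Fr(R).
\]
The gauge is \emph{finite} if $\sim$ has finitely many classes.
\end{defin}

If $\SStar(R)$ is finite, every gauge is finite. By \eqref{eq:meet}, the gauge $v$ has at most $|\Star(R)|$ classes.

We extend a gauge to $\Sub(R)$ by $I^\tau:=\bigcup\{F^\tau\mid F\in\Fr(R),\,F\subseteq I\}$. The extension has the same three properties, so $I^\tau$ is a $T$-module whenever $I$ is. If $\wedge_T\sim\wedge_{T'}$, taking directed unions gives $I^\tau\cap IT=I^\tau\cap IT'$ for every $I\in\Sub(R)$.

\begin{lemma}\label{lem:key}
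Let $\tau$ be a gauge on $R$.
\begin{enumerate}[(a)]
\item Let $T,T'$ be overrings with $T$ local and $\wedge_T\sim\wedge_{T'}$. If $I\in\Sub(T)$ and $I^\tau\neq I$, then $I$ is a $T'$-module.
\item If $\tau$ is finite, only finitely many local overrings $T$ satisfy $T^\tau\neq T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every $J\in\Sub(T)$ satisfies $J^\tau\cap JT'=J$. Fix $x\in I^\tau\setminus I$, let $y\in IT'$, and put $J:=I+(x-y)T$. Then $x\in J^\tau\cap JT'$, so $x=i+b(x-y)$ with $i\in I$ and $b\in T$. If $b$ were not a unit, we would get $x=(1-b)^{-1}(i-by)\in I^\tau\cap IT'=I$. Thus $b$ is a unit and $y\in I+xT\subseteq I^\tau$. Hence $y\in I^\tau\cap IT'=I$.

(b) By (a), two such overrings with $\wedge_T\sim\wedge_{T'}$ contain each other.
\end{proof}

We next consider subspaces of a quotient of $\Rb$. In the Noetherian setting they were used to produce star operations in \cite{hmp-noeth,asymp}.

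\begin{lemma}\label{lem:planes}
Let $\tau$ be a gauge on $R$, suppose $\Rb\in\Fr(R)$, and let $B:=\Rb/\fj$, where $\fj\supseteq M$ is an ideal of $\Rb$. Let $U,W$ be subspaces of $B$ containing $1$, with preimages $\widehat U,\widehat W$. If $\widehat U^\tau\cap\Rb\neq\widehat U$ and $v(\widehat U)\sim v(\widehat W)$, there are $y,y'\in B$ such that $yU\subseteq W$, $y'W\subseteq U$ and $y'y\neq0$.
\end{lemma}
\begin{proof}
Take $x\in(\widehat U^\tau\cap\Rb)\setminus\widehat U$. Then $x\notin\widehat U^{v(\widehat W)}$, so $yx\notin\widehat W$ for some $y\in(\widehat W:\widehat U)$. Since $yx\in\widehat W^\tau$, the same argument gives $y'\in(\widehat U:\widehat W)$ with $y'yx\notin\widehat U$. Both $y$ and $y'$ lie in $\Rb$, and $y'y\notin\fj$.
\end{proof}

\begin{prop}\label{prop:dr}
Suppose that $\Rb$ is Pr\"ufer and $\Rb/R$ has finite length. If there is a finite gauge $\tau$ with $R^\tau\cap\Rb\nsubseteq R+M\Rb$, then $R$ is mild.
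\end{prop}
\begin{proof}
We may assume that $k$ is infinite. Fix $z\in R^\tau\cap\Rb$ outside $R+M\Rb$. Each module $T$ between $R+M^2\Rb$ and $R+M\Rb$ is a local ring with $z\in T^\tau\setminus T$. By Lemma \ref{lem:key}(b) there are finitely many of them, which gives (DR2).

Suppose that $B:=\Rb/M\Rb$ has dimension at least $4$. For $u\in B$ let $U_u:=k+ku$. If $u\notin k+kz$, then $z\in\widehat U_u^\tau\setminus\widehat U_u$.

Assume first that every $U_u$ is a ring. Then $B$ is local. Indeed, otherwise there are an idempotent $f\neq1$ and an element $w\in fB\setminus kf$, and $w+\lambda(1-f)$ has degree at least $3$ for almost all $\lambda\in k$. Thus the $\widehat U_u$ are local rings, and infinitely many of them omit $z$. This contradicts Lemma \ref{lem:key}(b).

Therefore the Zariski open set
\[
G:=\{u\in B\mid u\notin k+kz\text{ and }1,u,u^2\text{ are linearly independent}\}
\]
is nonempty. For $u\in G$, only scalars multiply $U_u$ into itself. Let $u,w\in G$ with $v(\widehat U_u)\sim v(\widehat U_w)$. In Lemma \ref{lem:planes}, $y'y$ is then a nonzero scalar. So $y'=a+bu$ is a unit and $(a+bu)w\in U_u$. It follows that $w\in k[u]$ and that $1,u,w,uw$ are linearly dependent. For fixed $u$, these two conditions define a proper closed subset of $B$: if $k[u]=B$, the second fails for $w=u^2$. Finitely many proper closed subsets cannot cover $G$, so $\tau$ is not finite. This contradiction proves (DR1).
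\end{proof}

Call a sequence $u_1,\dots,u_m$ in a $k$-algebra \emph{independent} if $u_j\notin k[u_{j+1},\dots,u_m]$ for all $j$, and $1,u_j,u_l,u_ju_l$ are linearly independent for all $j\neq l$.

\begin{lemma}\label{lem:indep}
An infinite-dimensional $k$-algebra $B$ that is a quotient of a Pr\"ufer domain contains independent sequences of every length $m$.
\end{lemma}
\begin{proof}
If $u$ is transcendental, or nilpotent with $u^{2^{m+1}}\neq0$, take $u_j:=u^{2^j}$. So assume that $B$ is algebraic and that its nilpotents have bounded order.

Independent sequences lift from quotients. If $B$ has infinitely many maximal ideals, some quotient contains the algebra of functions $\{0,1\}^m\to k$, and we take the coordinate functions. If a residue field has infinite degree, we choose $u_m,\dots,u_1$ in it, each outside the field generated by the previous ones.

In the remaining case, $B$ is a finite product of local rings with linearly ordered ideals and finite residue degree. In each factor, a product of $s$ nonunits is a multiple of the $s$-th power of one of them. So the maximal ideal $N$ is nilpotent, and each $N^i/N^{i+1}$ has length at most one. Then $B$ is finite-dimensional, a contradiction.
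\end{proof}

\begin{lemma}\label{lem:u}
If $\Rb$ is not Pr\"ufer, there is a $u\in K$ such that both $u$ and $u^{-1}$ satisfy only polynomials over $R$ with all coefficients in $M$. In particular, $R[u]/MR[u]\simeq k[X]$.
\end{lemma}
\begin{proof}
Choose $N\in\Max(\Rb)$ and $u$ with $u,u^{-1}\notin\Rb_N$, and apply the $(u,u^{-1})$-lemma \cite[Theorem 67]{kaplansky}.
\end{proof}

\begin{teor}\label{thm:nonintegral}
If $\wedge_S$ is a finite gauge on $R$ for some overring $S\nsubseteq\Rb$, then $R$ is mild.
\end{teor}
\begin{proof}
By Lemma \ref{lem:key}(b), only finitely many local overrings fail to contain $S$. Fix $x\in S\setminus\Rb$ and a valuation overring $V$ that dominates $R$ and omits $x$.

Suppose that $\Rb$ is not Pr\"ufer. Take $u$ as in Lemma \ref{lem:u}; we may assume $u\in V$. Let $T_j\subseteq V$ be the localization of $R[u^j]$ at the center of $V$. The map $R[u]\to k[X]$ extends to $T_1\to k(X)$, and the image of $T_j$ has quotient field $k(X^j)$. So the $T_j$ are distinct local overrings omitting $x$, a contradiction. Hence $\Rb$ is Pr\"ufer.

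The ideal $\fa:=(\Rb:\Rb+x\Rb)$ is proper and finitely generated, and $1\in\fa S$. Fix a maximal ideal $N\supseteq\fa$. If $\Rb/\fj$ is zero-dimensional, then $e\fa^s\subseteq\fj$ for some $s$ and some $e\notin N$. Since $1\in\fa^sS$, we obtain
\begin{equation}\label{eq:e}
e\Rb\subseteq\fj S\quad\text{for some }e\in\Rb\setminus N.
\end{equation}

Let $\fj$ be the Jacobson radical of $\Rb$. All rings between $R$ and $R+\fj$ are local and omit $x$, so $(R+\fj)/R$ has finite length by Lemma \ref{lem:fip}. In particular, $\Rb\in\Fr(R)$.

Suppose that $B:=\Rb/\fj$ is infinite-dimensional. Take an independent sequence $u_1,\dots,u_m$ in $B$, and put $U_j:=k+ku_j$. By \eqref{eq:e}, $e\Rb\subseteq\widehat U_jS$. The nonzero ideal $eB$ is not contained in $k$, so it lies in at most one $U_j$. For $j\neq l$, independence shows that $yU_j\subseteq U_l$ forces $y=0$. Lemma \ref{lem:planes} now gives $m-1$ inequivalent operations. As $m$ is arbitrary, this is impossible. Hence $\Rb/R$ has finite length.

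Finally, assume $R\neq\Rb$ and apply \eqref{eq:e} to the conductor, getting $e\Rb\subseteq S\cap\Rb$. If $e\Rb\subseteq R+M\Rb$, then $e$ is a unit, because $e\notin N$. This gives $\Rb=R+M\Rb$, against Nakayama's lemma. So Proposition \ref{prop:dr} applies.
\end{proof}

\section{Star operations on local domains}\label{sec:local}

In this section $n:=|\Star(R)|$ is finite and $E:=(R:M)$. If $I\in\Fr(R)$ is not principal, then $I(R:I)\subseteq M$, and therefore
\begin{equation}\label{eq:E}
EI^v=I^v.
\end{equation}
In the next three lemmas we assume that \emph{$M$ is not principal and $\dim_kE/R\neq1$}. In particular, $EM=M$. We use the gauge $v$, and denote by $\tau$ its extension to $\Sub(R)$.

\begin{lemma}\label{lem:square}
If $Y\in\Sub(R)$ and $Y^2\subseteq M$, then $(R+Y)/R$ has length at most $n$.
\end{lemma}
\begin{proof}
A module $T$ between $R$ and $R+Y$ equals $R+(T\cap Y)$. It is a fractional local overring, with maximal ideal $N=M+(T\cap Y)$. If the length exceeds $n$, there are two such rings with $R\subsetneq T\subsetneq T'$ and $\wedge_T\sim\wedge_{T'}$. By Lemma \ref{lem:key}(a), every $I\in\Fr(T)$ with $I^v\neq I$ is a $T'$-module. In particular $T^v=T$. Put $\omega:=(R:T)\subseteq M$; then $E\subseteq(R:\omega)=T$.

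If $E=R$, then $M^v=R$, so $N^v\neq N$ and $N$ is a $T'$-module. Hence $T'\subseteq(MT')^v\subseteq T$, a contradiction.

Otherwise, choose $y_1,y_2\in E\cap Y$ linearly independent modulo $R$. We have $y_iN\subseteq y_iM+Y^2\subseteq R$, so $y_iN\subseteq\omega$. Thus $I_i:=\omega+Ry_i$ is a $T$-module, $I_1\cap I_2=\omega$, and $(R:I_i)=T\cap y_i^{-1}R=N$. The ideals $I_1$ and $I_2$ are incomparable and have the same $v$-closure, so neither is divisorial. Hence both are $T'$-modules. Then so are $\omega$ and $T=(R:\omega)$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:power}
$M^{2n+1}\Rb\subseteq R$.
\end{lemma}
\begin{proof}
Let $T\neq R$ be a module-finite overring, and let $\fc:=(R:T)$. By Lemma \ref{lem:square}, every ideal $Y$ of $T$ with $Y^2\subseteq\fc$ satisfies $M^nY\subseteq\fc$. Put
\[
\fr:=\{a\in T\mid M^{2n}a\subseteq\fc\}.
\]
Taking $Y=M^naT$, we see that $a^2\in\fr$ implies $a\in\fr$. So $\fr$ is a radical ideal of $T$ containing $\fc$.

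Let $t\in M$ and $T_j:=R+t^jT$. For $j>2n$,
\[
(R:T_j)=\{a\in R\mid at^j\in\fc\}=\{a\in R\mid at\in\fr\},
\]
which does not depend on $j$. By Lemma \ref{lem:samev}, $T_j=T_{j+1}$ for some $j$. Nakayama's lemma gives $t^j(T/R)=0$, so $t\in\fr$. Hence $M^{2n+1}T\subseteq R$, and $\Rb$ is the union of these $T$.
\end{proof}

\begin{lemma}\label{lem:four}
Let $T$ be an overring of $R$. Every independent sequence in $B:=T/(T\cap(MT)^\tau)$ has length at most $4n$.
\end{lemma}
\begin{proof}
Lift the sequence to $u_1,\dots,u_m\in T$, and put
\[
J_j:=R+Ru_j,\qquad L_j:=J_j+(MJ_j)^v,\qquad F_j:=(R+Mu_j)\Bigl(R+\sum_{l>j}Ru_l\Bigr).
\]
No $J_j$ is principal, since its image in $B$ has dimension two. We claim that, for $j\neq l$ and $y\in K$,
\begin{equation}\label{eq:maps}
yJ_j\subseteq J_l\ \Rightarrow\ yJ_j\subseteq MJ_l,\qquad
yJ_j\subseteq L_l\ \Rightarrow\ yJ_j\subseteq(MJ_l)^v.
\end{equation}
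Write $y=a+bu_l+\mu$ and $yu_j=c+du_l+\mu'$, with $a,b,c,d\in R$ and $\mu,\mu'\in(MJ_l)^v$; in the first case take $\mu=\mu'=0$. Then $(a+bu_l)u_j-c-du_l=\mu'-\mu u_j$ lies in $(MT)^\tau$. Independence gives $a,b,c,d\in M$, which proves \eqref{eq:maps}.

We distinguish four kinds of indices $j$, and show that there are at most $n$ of each kind.

\emph{First kind: $E\nsubseteq J_j$.} For $l\neq j$, \eqref{eq:E} and \eqref{eq:maps} give $E\subseteq J_j^v\cap J_j^{v(J_l)}$. Since $v(J_j)$ closes $J_j$, we get $v(J_j)\not\sim v(J_l)$.

\emph{Second kind: $L_j\neq J_j^v$.} For $l\neq j$, \eqref{eq:maps} shows that $(L_l:L_j)J_j^v\subseteq L_l$. So $L_j^{v(L_l)}$ contains $J_j^v=L_j^v$, and $v(L_j)\not\sim v(L_l)$.

\emph{Third kind: $u_j\in F_j^v$.} Let $A_i\subseteq T$ be the preimage of the subalgebra $k[u_{i+1},\dots,u_m]$ of $B$. For $i<j$ we have $u_j\in F_j^v\cap F_jA_i$, whereas $u_j\notin A_j=F_jA_j$. So $\wedge_{A_i}\not\sim\wedge_{A_j}$.

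\emph{Fourth kind: all other indices.} As $u_j\notin F_j^v$, there is a $d\in(R:F_j)$ with $du_j\notin R$. Put
\[
P:=(R:R+Mu_j)=\{p\in R\mid pu_j\in E\}.
\]
Since $E\subseteq J_j$, multiplication by $u_j$ induces an isomorphism $P/(R:J_j)\simeq E/R$. The class of $d$ is a nonzero element of this space, which therefore has dimension at least two. Choose $I$ with $(R:J_j)\subsetneq I\subseteq P$ and $d\notin I$. Using $L_j=J_j^v$, we get
\[
(R+Mu_j)^v=(R:P)\subseteq(R:I)\subsetneq J_j^v=(R+Mu_j)^v+Ru_j.
\]
The last module is simple modulo the first. Hence $(R:I)=(R:P)$, that is, $I^v=P$.

Let $\sigma_l$ be the star operation $H\mapsto H+(H^v:J_l)$, which has the form \eqref{eq:sum}. Then $\sigma_j$ closes $I$, because $(P:J_j)\subseteq(R:J_j)\subseteq I$. For $l>j$ we have $d\in(R:F_j)\subseteq(P:J_l)$, so $\sigma_l$ does not close $I$. Thus $\sigma_j\neq\sigma_l$.
\end{proof}

\begin{teor}\label{thm:local}
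A local domain with finitely many star operations is mild or has type one.
\end{teor}
\begin{proof}
Let $S:=R[E]$. We first check that there are finitely many rings between $R$ and $S$. If $M=tR$, every element of $S\setminus R$ is a unit times a negative power of $t$, so the only such rings are $R$ and $S=R[t^{-1}]$. If $M$ is not principal, then $S=E$, and each such ring other than $R$ has $v$-closure $E$; so Lemma \ref{lem:samev} applies.

It follows that $\wedge_S$ is a finite gauge. Indeed, for nonprincipal $I$, the module $IS\cap I^\ast$ is determined by $I^v\cap I^\ast$, by \eqref{eq:E}. For $I=R$ it is a ring between $R$ and $S$. If $M$ is principal, then $S\nsubseteq\Rb$, and $R$ is mild by Theorem \ref{thm:nonintegral}.

Assume now that $M$ is not principal and $\dim_kE/R\neq1$. Let $T$ be an overring with $MT\neq T$, and put $A_0:=R+MT$ and $\mathfrak M:=T\cap(MT)^\tau$. A ring $A$ between $A_0$ and $R+\mathfrak M$ equals $A_0^\tau\cap A_0A$, so there are finitely many such rings. By Lemma \ref{lem:fip}, $\mathfrak M/MT$ is finite-dimensional. Lemmas \ref{lem:indep} and \ref{lem:four} then show that $T/MT$ is finite-dimensional whenever it is a quotient of a Pr\"ufer domain.

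Since $k[X]$ is a Pr\"ufer domain, Lemma \ref{lem:u} shows that $\Rb$ is Pr\"ufer. Taking $T=\Rb$, we then find that $\Rb/M\Rb$ is finite-dimensional. So $\Rb$ is semilocal with finite residue degrees, and $M\Rb$ contains a power of its Jacobson radical. By Lemma \ref{lem:power}, $R$ also contains such a power. For $N\in\Max(\Rb)$, each $N^i/N^{i+1}$ has length at most one over $\Rb$. Therefore $\Rb/R$ has finite length.

If $E=R$, this module has zero socle, so $R=\Rb$ is mild. It remains to treat the case where $\dim_kE/R\geq2$ and $k$ is infinite. Lemma \ref{lem:fip}, applied to $k\subseteq E/M$, gives $E\subseteq\Rb$. By Proposition \ref{prop:dr} for the gauge $\wedge_E$, it suffices to prove that $E\nsubseteq R_1$, in the notation of Lemma \ref{lem:t}.

Otherwise, let $i\geq1$ be maximal with $E\subseteq R_i$. If $\dim_kR_i/R_{i+1}\geq2$, infinitely many local rings between $R_{i+1}$ and $R_i$ fail to contain $E$, against Lemma \ref{lem:key}(b). So, by Lemma \ref{lem:t}(c), the submodules of $R_i/R$ form a chain. This is impossible, because $R_i/R$ contains $E/R$.
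\end{proof}

\section{Dependent maximal ideals}\label{sec:dep}

In this section $D$ is any domain such that $n:=|\Star(D)|$ is finite.

\begin{lemma}\label{lem:uniform}
\begin{enumerate}[(a)]
\item There is a nonzero $c\in D$ such that $cI^v\subseteq I$ for all $I\in\Fr(D)$.
\item For all nonzero $q\in D$, all $m\geq0$ and all $I\in\Fr(D)$, we have $q^nI^v\subseteq I+q^mI^v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a nonzero ideal $\fa$, the map $\beta_\fa\colon I\mapsto I+\fa I^v$ is a star operation, by \eqref{eq:sum}. Choose $\fa$ with $\beta_\fa$ minimal. Given $I$, put $\fb:=\fa\cap(I:I^v)\neq0$. Then $\beta_\fa=\beta_\fb$ closes $I$, which proves (a).

For (b), two consecutive terms of the chain $\beta_D\geq\beta_{qD}\geq\dots\geq\beta_{q^nD}$ coincide. So the chain $q^i(I^v/I)$ is constant for $i\geq n$.
\end{proof}

The next lemma adapts Heinzer's proof that divisorial domains are $h$-local \cite{heinzer}.

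\begin{lemma}\label{lem:P}
Let $M,M'$ be dependent maximal ideals, let $P$ be maximal among the primes contained in $M\cap M'$, and let $0\neq a\in P$. Then $(D:P)\subseteq(D_M\cap a^{-1}D)^v$.
\end{lemma}
\begin{proof}
It suffices to show that every $s\in(D:D_M\cap a^{-1}D)$ lies in $P$. Let $q\in D\setminus M$ and $I:=aD+q^{n+1}D$. Then $(D:I)\subseteq D_M\cap a^{-1}D$, so $s\in I^v\subseteq D$. By Lemma \ref{lem:uniform}(b), $q^ns\in aD+q^{n+1}D$. Thus $q$ divides $s$ in $A:=D/P$.

As $q$ is arbitrary, $sA_M\subseteq A$, and so $sA_MA_{M'}\subseteq A_{M'}$. By the maximality of $P$, the ring $A_MA_{M'}$ is the quotient field of $A$, while $A_{M'}$ is not a field. Hence $s\in P$.
\end{proof}

\begin{prop}\label{prop:jaffard}
Consider the equivalence relation on $\Max(D)$ generated by dependence. Its classes $X$ are finite, almost all of them are singletons, and the rings $D_X$ form a Jaffard family.
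\end{prop}
\begin{proof}
Let $\mathcal B$ be the set of maximal ideals $M$ such that $I^v\nsubseteq ID_M$ for some $I\in\Fr(D)$. Given such $M$ and $I$, pick $x\in I^v\setminus ID_M$ and put $J:=I^v\cap(I+xM)D_M$. Then $J^v\cap JD_M=J$ omits $x$, while $x\in J^v\cap JD_{M'}$ for every maximal ideal $M'\neq M$. By \eqref{eq:meet}, $|\mathcal B|\leq n$.

Let $M\notin\mathcal B$. Then $M^v=M$, so $(D:M)\neq D$ and therefore $(D:M)\nsubseteq D_M$. If $M$ depended on another maximal ideal, Lemma \ref{lem:P} would give $(D:M)\subseteq(D_M\cap a^{-1}D)^v\subseteq D_M$. So $\{M\}$ is a class. This proves the first two assertions. The rings $D_X$ are localizations of $D$, and $D_XD_Y=K$ for distinct classes. It remains to show that each nonzero $a\in D$ lies in finitely many maximal ideals.

Fix a class $X$ and take $c$ from Lemma \ref{lem:uniform}(a). Put $D':=D_{\Max(D)\setminus X}$ and $I:=ac^2D_X\cap D$. The ideal $I$ is locally principal, and $ID_M=D_M$ for $M\notin X$. So $(I:I)=D$ and $(D:I)\subseteq D'$. Now
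\[
(D:I(D:I))=(I^v:I)\subseteq c^{-1}(I:I)=c^{-1}D.
\]
Thus $c\in(I(D:I))^v$, and $c^2\in I(D:I)\subseteq ac^2D_XD'$. Consequently, some $s\in D$ lying in no member of $X$ belongs to $aD'$. Every maximal ideal outside $X$ that contains $a$ then contains $s$. So each class meets the compact space $\Max(D/aD)$ in an open set, and this space is finite.
\end{proof}

At a dependent maximal ideal, type one is no longer an exception.

\begin{prop}\label{prop:dependent}
If $D$ is semilocal and $M$ depends on another maximal ideal, then $D_M$ is mild.
\end{prop}
\begin{proof}
Let $R:=D_M$; in this proof $v$ is the $v$-operation of $D$. For $J\in\Fr(R)$ put $J^\tau:=\bigcup\{F^v\mid F\in\Fr(D),\,F\subseteq J\}$. Then $S:=R^\tau$ is an overring of $R$, and $JS\subseteq J^\tau$. The $F\subseteq J$ with $FR=J$ are cofinal, so for every $\ast\in\SStar(R)$
\[
J^\tau\cap J^\ast=\bigcup_{F\subseteq J}\bigl(F^v\cap(FR)^\ast\bigr).
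\]
The map $F\mapsto F^v\cap(FR)^\ast$ is a star operation on $D$. Hence $\tau$, and with it $\wedge_S$, is a finite gauge on $R$. By Theorem \ref{thm:nonintegral}, it suffices to show that $S\nsubseteq\Rb$.

Suppose $S\subseteq\Rb$. Distinct rings $T$ between $R$ and $S$ give inequivalent $\wedge_T$, so $S/R$ has finite length by Lemma \ref{lem:fip}. Choose $t\in M$ lying in no other maximal ideal of $D$, and $j$ with $t^jS\subseteq R$. With $P$ as in Lemma \ref{lem:P}, we have $t\notin P$ and $t^j(D:P)\subseteq D_M$.

Put $I:=P+t^{n+j+1}D$. Then $t^j(D:I)$ lies in every localization of $D$, so $t^j\in I^v$. Lemma \ref{lem:uniform}(b) gives $t^{n+j}\in P+t^{n+j+1}D$. Hence $1\in P+tD\subseteq M$, a contradiction.
\end{proof}

\section{Lifting from the integral closure}\label{sec:lift}

In this section $T:=\Db$ is a semilocal Pr\"ufer domain and $T/D$ has finite length. Let $\fc:=(D:T)$, and for $X\subseteq\Max(T)$ let $B_X:=\prod_{N\in X}T_N/\fc T_N$. A $D$-submodule $U$ of $B_X$ is \emph{full} if $UB_X=B_X$. The units of $B_X$ act on the full submodules.

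The next lemma is the rank one case of the Drozd--Roiter theorem for Artinian pairs (see \cite[Chapter 3]{lw}). We give a direct proof, valid over every residue field.

\begin{lemma}\label{lem:orbits}
If $D$ is mild, each $B_X$ has finitely many orbits of full submodules.
\end{lemma}
\begin{proof}
Adding the missing factors to $U$, we may assume $B_X=T/\fc$. Localizing, we may assume that $D=R$ is local. If $k$ is finite, so is $T/\fc$. Let $k$ be infinite. Then every full submodule contains a unit, so it suffices to count the modules $R\subseteq I\subseteq T$ up to units of $T$. We use the notation of Lemma \ref{lem:t}, and put $C:=T/MT$.

We shall use that the hyperplanes of a finite-dimensional principal ideal $k$-algebra form finitely many orbits. This holds because such an algebra is isomorphic to its $k$-dual as a module, and has finitely many classes of associate elements.

If $I\subseteq R_1$, then $I$ is one of the $R_j$, by (DR2) and Lemma \ref{lem:t}(c). If $I$ maps onto $C$, then $I=T$. By (DR1), in the remaining case $\dim_kC=3$ and $I=R_j+Rx$, where $R_j=I\cap R_1$, $x\notin R_1$ and $Mx\subseteq R_j$. Take $j\geq1$ minimal. If $j=1$, then $I/MT$ is a hyperplane of $C$, and we are done.

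Let $j\geq2$, so that $R_{j-1}\neq R_j$ and $R_1\neq R_2$. Put $M_j:=M+M^jT$ and
\[
A:=\{y\in T\mid My\subseteq R_j\}=(M_j:M_j)\cap T.
\]
The kernel of $t$ on $T/R_j$ has the same length as the cokernel $T/R_1$, namely two. The ring $A$ contains $R_{j-1}$ and $x$, so $A/R_j$ is this kernel. Thus $I/M_j$ is a hyperplane in the three-dimensional algebra $A/M_j$, which depends only on $j$. It suffices to show that $A/M_j$ is a principal ideal ring.

If it is not, it is isomorphic to $k[Y,Z]/(Y,Z)^2$. After subtracting an element of $R$ from $x$, we may then assume $x^2\in M_j$. The image of $x$ in $C$ is nonzero and has square zero. Up to units, either $C=k[s]/(s^3)$ and $x\mapsto s^2$, or $C=k[s]/(s^2)\times k$ and $x\mapsto(s,0)$. Comparing values at the maximal ideals of $T$, we get $x^2\equiv ty\pmod{M^2T}$, where $y$ maps to a unit multiple of $s$ in the first case and of $(1,0)$ in the second. In both cases $1,x,y$ span $C$. Since $tx$ and $ty$ lie in $R_2$, we get $tT\subseteq R_2$. So $R_1=R_2$, a contradiction.
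\end{proof}

Let $I\in\Sub(D)$ and $J:=IT$. Let $X$ be the set of $N\in\Max(T)$ such that $JT_N$ is principal. As $T$ is semilocal, we can rescale $I$ so that $JT_N=T_N$ for all $N\in X$. For $N\notin X$ we have $NJT_N=JT_N$, hence $\fc JT_N=JT_N$. So the natural map $\pi_J\colon J\to B_X$ is surjective with kernel $\fc J=\fc I\subseteq I$. Thus $I=\pi_J^{-1}(U)$ for a full submodule $U$.

The \emph{shape} of $I$ consists of $X$, the orbit of $U$, and the set
\[
\{(N,N')\mid N\in X,\ N'\in\Max(T)\setminus X,\ JT_{N'}=T_NT_{N'}\}.
\]
It does not depend on the rescaling.

\begin{prop}\label{prop:shape}
Let $\ast$ be a star or semistar operation on $D$. A module $I'$ in its domain is closed if and only if $I'T$ is closed and some closed module has the same shape as $I'$.
\end{prop}
\begin{proof}
Let $I$ be closed and rescaled as above. We first show that $J=IT$ is closed. The closed $T$-module $(I:T)$ lies between $\fc J$ and $J$. So it equals $\fb J$, for an ideal $\fb\supseteq\fc$ of $T$ with $\fb T_N=T_N$ for $N\notin X$. Each $\fb T_N$ is principal or maximal, so $(\fb T_N:\fb T_N)=T_N$. Hence $J=(\fb J:\fb)$ is closed.

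Now let $I'$ have the same shape as $I$, and suppose that $J':=I'T$ is closed. Since units of $B_X$ lift to units of $T$, we can rescale so that $I$ and $I'$ give the same $U$.

Fix $N\in X$ and $N'\notin X$, and put $V:=T_NT_{N'}$. The modules $JT_{N'}$ and $J'T_{N'}$ lie in $V$ and generate it. We claim that $yJ'T_{N'}\subseteq JT_{N'}$ for some $y\in T\setminus N$. This is clear if both modules equal $V$. Otherwise both are proper, because the shapes agree. Choose $a\in JT_{N'}$ that is a unit of $V$, and $b\in V\setminus J'T_{N'}$. Then $J'T_{N'}\subseteq bT_{N'}$, and any $y\in T\setminus N$ with $yb/a\in T_{N'}$ proves the claim.

Multiplying these elements over all $N'\notin X$, we see that the ideal $(J:J')\cap T$ is contained in no member of $X$. So it contains an element $y$ whose image in $B_X$ is $1$. If $B_X=0$, then $I'=J'$. Otherwise $I'=J'\cap y^{-1}I$. In both cases $I'$ is closed.
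\end{proof}

A semistar operation on $D$ restricts to one on $T$. By the proposition, a star operation on $D$ closes $T$, and so restricts to a star operation on $T$. In either case, the operation is determined by this restriction and by the set of shapes of its closed modules. Lemma \ref{lem:orbits} now gives the following bound.

\begin{cor}\label{cor:bound}
If $D$ is mild, the number $s$ of shapes is finite, and
\[
|\SStar(D)|\leq2^s|\SStar(\Db)|,\qquad|\Star(D)|\leq2^s|\Star(\Db)|.
\]
\end{cor}

\begin{prop}\label{prop:branch}
If $\Star(D)$ is finite, then $\Spec(T/P)$ is finite for every branching prime $P$ of $T$.
\end{prop}
\begin{proof}
Let $X\subseteq\Max(T)$ be the dependence class of the maximal ideals containing $P$. Let $P_0\subseteq P$ be the largest prime contained in all members of $X$; it is nonzero and not maximal. Put $T'':=T_{\Max(T)\setminus X}$, and $O_Q:=T_Q\cap T''$ for each prime $Q\supseteq P_0$. These overrings are distinct, since $O_QT_X=T_Q$. We claim that
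\[
(D:O_Q)=P_0T_{P_0}\cap\fc T''.
\]
The right side is a nonzero $O_Q$-module contained in $\fc$. Conversely, let $yO_Q\subseteq D$, so that $y\in\fc$. For some $N\in X$, the largest prime in $Q\cap N$ is $P_0$. Then $O_QT_N=T_{P_0}$, so $yT_{P_0}\subseteq T_N$ and $y\in P_0T_{P_0}$.

This proves the claim. So all $O_Q$ are fractional and have the same $v$-closure, and Lemma \ref{lem:samev} applies.
\end{proof}

\section{The finiteness theorems}

\begin{teor}\label{thm:semistar}
For an integral domain $D$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\SStar(D)$ is finite;
\item $D$ is mild and $\Spec(D)$ is finite;
\item $D$ has finitely many overrings, and $\dim_{D/M}\Db/M\Db\leq3$ for every maximal ideal $M$ with infinite residue field.
\end{enumerate}
\end{teor}
\begin{proof}
(i) $\Rightarrow$ (iii). Distinct overrings $T$ give distinct operations $\wedge_T$. For $M\in\Max(D)$, sending $\ast$ to $I\mapsto(ID_M)^\ast$ embeds $\SStar(D_M)$ in $\SStar(D)$. So $\wedge_K$ is a finite gauge on $D_M$, and $D_M$ is mild by Theorem \ref{thm:nonintegral}.

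(iii) $\Rightarrow$ (ii). The spectrum is finite, since there are finitely many localizations. An integrally closed domain with finitely many overrings is Pr\"ufer \cite{gilmer}, so $\Db$ is Pr\"ufer. At each maximal ideal, Lemma \ref{lem:fip} gives finite length and Lemma \ref{lem:t}(b) gives (DR2).

(ii) $\Rightarrow$ (i). The spectrum of $\Db$ is finite, because $\Db$ is a finite $D$-module. Apply (P1) and Corollary \ref{cor:bound}.
\end{proof}

In particular, a domain whose residue fields at maximal ideals are finite has finitely many semistar operations exactly when it has finitely many overrings.

\begin{teor}\label{thm:star}
An integral domain $D$ has finitely many star operations if and only if it has a Jaffard family in which all but finitely many members are local and divisorial, and each remaining member $T$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $T$ is mild, and $\Spec(\overline T/P)$ is finite for every branching prime $P$ of $\overline T$;
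\item $T$ is local of type one, and $\Star(T)$ is finite.
\end{enumerate}
In particular, a local domain that is not of type one has finitely many star operations if and only if it satisfies {\upshape(a)}.
\end{teor}
\begin{proof}
A domain satisfying (a) has finitely many star operations, by (P2) and Corollary \ref{cor:bound}. So sufficiency follows from \eqref{eq:product}.

Conversely, take the Jaffard family of Proposition \ref{prop:jaffard}. Its members are semilocal, and almost all are local. By \eqref{eq:product}, each has finitely many star operations, and almost all are divisorial. In a nonlocal member every maximal ideal depends on another, so the member is mild by Proposition \ref{prop:dependent}. A local member is mild or of type one, by Theorem \ref{thm:local}. Finally, the mild members satisfy (a), by Proposition \ref{prop:branch}.
\end{proof}

\begin{ex}
Let $V_1,\dots,V_m$ be pairwise incomparable valuation domains of finite dimension with the same quotient field. Suppose $V_i=k+N_i$, where $k$ is a common subfield and $N_i$ is the maximal ideal. Let $R:=k+\bigcap_iN_i$. Then $\Rb=\bigcap_iV_i$, $M\Rb=M$ and $\Rb/M\simeq k^m$. Hence $\SStar(R)$ is finite if and only if $k$ is finite or $m\leq3$. The same criterion holds for $\Star(R)$, since $R$ is not of type one when $m\geq3$.
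\end{ex}

\section{Domains of type one}

We finally make case (b) of Theorem \ref{thm:star} explicit under a finite length hypothesis. Let $R$ have type one, and suppose that $T:=\Rb$ is Pr\"ufer and $T/R$ has finite length. A valuation domain never has type one, so $\fc:=(R:T)\subseteq M$. For each $N\in\Max(T)$ that depends on another maximal ideal, put
\[
T^N:=T_{\Max(T)\setminus\{N\}},\qquad R^N:=R+\fc T^N.
\]
The ring $R^N$ is local, with integral closure $T^N$. It is the result of deleting the branch $N$ from $R$.

\begin{teor}\label{thm:typeone}
In this situation, $\Star(R)$ is finite if and only if every $R^N$ is mild and $\Spec(T/P)$ is finite for every branching prime $P$ of $T$.
\end{teor}
\begin{proof}
Suppose that $\Star(R)$ is finite. The condition on the spectrum is Proposition \ref{prop:branch}. Given $N$, let $P\neq0$ be the largest prime contained in $N$ and in some other maximal ideal $N'$. Then $T^NT_N=T_P=\fc T_P$, and $PT^N\subseteq T$. It follows that $0\neq(R:R^N)\subseteq P$.

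Let $O$ be the intersection of $T_P$ and of all $T_{N''}$ with $N''$ maximal and $P\nsubseteq N''$. Then $PO\subseteq T$, so the ring $S:=(R^N)^v$ contains $\fc O$. Since $\fc OT_{N'}=T_P$, we get $S\nsubseteq T^N$. Moreover $IS\subseteq I^v$ for every $I\in\Fr(R^N)$, so $\wedge_S$ is a finite gauge on $R^N$, by \eqref{eq:meet}. By Theorem \ref{thm:nonintegral}, $R^N$ is mild.

For the converse, we use the notation of Section \ref{sec:lift}. By Lemma \ref{lem:orbits}, applied to the rings $R^N$, there are finitely many shapes in which $X$ omits some dependent maximal ideal. (Full submodules contain the image of the conductor of $R^N$, so the change of conductor is harmless.) By (P2) and Proposition \ref{prop:shape}, it suffices to show that every $I\in\Fr(R)$ of any other shape is divisorial.

Let $J:=IT$. We first show that $\fc J$ is divisorial. Let $T'=T_Y$ for a dependence class $Y$ of $T$, and let $T'':=T_{\Max(T)\setminus Y}$. If $|Y|>1$, then $JT'$ is principal. If $|Y|=1$, then $\fc T'$ is a multiple of the maximal ideal of the valuation domain $T'$. In both cases $\fc JT'$ is an intersection of multiples of $\fc T'$.

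Given $x\notin\fc J$, we can therefore choose $Y$ and $y\in K$ with $y\fc J\subseteq\fc T'$ and $yx\notin\fc T'$. Since $T'T''=K$, we can multiply $y$ by a unit of $T'$ so that also $y\fc J\subseteq\fc T''$. Then the divisorial ideal $y^{-1}\fc$ contains $\fc J$ and omits $x$. So $\fc J$ is divisorial.

If $A\subset A'$ are fractional ideals with simple quotient, then $(R:A)/(R:A')$ embeds in the simple module $(R:M)/R$. So dualizing does not increase the length of a quotient. Hence the length of $I^v/\fc J$ is at most the finite length of $I/\fc J$, and $I^v=I$.
\end{proof}

\begin{ex}
Let $A$ be the local ring of an irreducible complex plane curve at an ordinary point of multiplicity $m\geq2$. Let $L$ be its quotient field, and put $R:=A+ZL[[Z]]$. Then $R$ has type one, and $\Rb=\overline A+ZL[[Z]]$ has $m$ pairwise dependent maximal ideals. The domain $R$ is not divisorial, since each $\Rb_N$ has $v$-closure $L[[Z]]$.

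For $r\geq2$ smooth plane branches with distinct tangents, the dimensions in (DR1) and (DR2) are $r$ and $r-2$. Therefore $\SStar(R)$ is finite exactly when $m\leq3$, while $\Star(R)$ is finite exactly when $m\leq4$. The case $m=4$ shows that alternative (b) of Theorem \ref{thm:star} is needed even for domains that are not divisorial.
\end{ex}

\end{document}
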